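\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb C}
\newcommand{\Diff}{\operatorname{Diff}(\mathbb C,0)}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{R}[Th]{Remark}
\newtheorem*{P1}{Problem 1}
\newtheorem*{P2}{Problem 2}

\begin{document}

\title[Free Monodromy of Quadratic Vector Fields]{Free Monodromy of Quadratic Vector Fields and Identity Cycles on Algebraic Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study relations in the holonomy groups of algebraic leaves of holomorphic foliations. We prove that the monodromy group at infinity of a very general quadratic vector field in $\mathbb C^2$ is free, and that every identity cycle on a regular level curve of a cubic Hamiltonian is destroyed by a quadratic perturbation. This settles the quadratic case of the Ilyashenko--Pyartli theorems. The proof works in every degree $n\ge 2$ and gives explicit two-parameter families with generically free monodromy. We also show that no identity cycle on a smooth invariant curve in $\mathbb{CP}^2$ is persistent, and that every compact Riemann surface of genus at least two is a leaf, with faithful holonomy, of an algebraic foliation of a projective surface.
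\end{abstract}


\maketitle

\sect{Introduction}
This paper concerns the monodromy at infinity of a polynomial vector field
\begin{equation}\label{eq1}
X=P\frac{\partial}{\partial x}+Q\frac{\partial}{\partial y},\qquad P,Q\in\Co[x,y],\quad \deg P,\,\deg Q\le n.
\end{equation}
Throughout, $n\ge 2$. Let $\mathcal V_n$ be the vector space of fields \eqref{eq1} and let $P_n,Q_n$ be the homogeneous parts of degree $n$ of $P,Q$. Let $\mathcal A_n\subset\mathcal V_n$ consist of the fields for which
\[
D_X:=xQ_n-yP_n
\]
has $n+1$ distinct linear factors. The foliation defined by $X\in\mathcal A_n$ extends to $\mathbb{CP}^2$. The line at infinity, with the $n+1$ zeros of $D_X$ removed, is a leaf $L_X$. Lifting loops from $L_X$ to nearby leaves gives a homomorphism
\[
\rho_X:\pi_1(L_X)\rightarrow\Diff
\]
from a free group of rank $n$ to the group of germs of biholomorphisms of $(\Co,0)$. Its image is the {\em monodromy group at infinity}. The classical theorems on density of leaves, topological rigidity and limit cycles of generic polynomial foliations rest on the study of this group, see \cite{IY, GK}.\smallskip

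A non-contractible loop on a leaf is an {\em identity cycle} if its holonomy is the identity map. A conjecture of Anosov asserts that a generic polynomial foliation has no identity cycles, see \cite{GK}. Two basic questions related to it are the following.\smallskip

(A) {\em Is $\rho_X$ injective for a generic $X\in\mathcal A_n$?}\smallskip

(B) {\em Can every identity cycle of a Hamiltonian foliation $df=0$, $\deg f\le n+1$, be destroyed by a polynomial perturbation of degree at most $n$?}\smallskip

\noindent For generic $f$ and homologically nontrivial cycles, (B) goes back to Ilyashenko \cite{I}. Ilyashenko and Pyartli \cite{IP} answered both questions affirmatively under a lower bound on the degree. For (B), as quoted in \cite[Th.\,4]{GMN}, the bound is $n\ge 3$. Gavrilov, Movasati and Nakai \cite{GMN} approached (B) through iterated integrals. They treated generic cycles and, for $n=2$, cycles which are commutators. To our knowledge, both questions have remained open for quadratic vector fields. We answer them affirmatively, by an argument which is the same for all $n\ge 2$.\smallskip

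Our starting point is an idea from Brudnyi's work \cite{B1} on the center problem for Abel equations. There one has a family of homomorphisms from a free group to a group of first return maps. One member of the family, attached to a rectangular curve, is injective by a theorem of Cohen \cite{Co}. The Taylor coefficients of the return maps are polynomials in the parameter. Hence each nontrivial word is killed at only finitely many parameter values, and all but countably many members are injective.

To apply this to (A) one needs a quadratic field with injective $\rho_X$, which is precisely what is lacking. We use a limit instead. We magnify a leaf close to the line at infinity, while one coefficient of $Q$ tends to $0$ and another to $\infty$. In the limit the foliation becomes a Riccati equation. By analyticity, a relation which holds for all small values of the coefficients survives this passage. For the Riccati equation, relations are excluded by a direct estimate. The same device applies to compact leaves.\smallskip

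Section 2 contains the statements, a comparison with earlier work and two open problems. The proofs are given in Section 3.

\sect{Formulation of Main Results}
\subsection{The Monodromy Group at Infinity}
A subset of a complex manifold is {\em thin} if it lies in a countable union of locally closed analytic subsets of positive codimension. A property holds at a {\em very general} point if it holds outside a thin set. A thin subset of $\Co^N$ is meagre and has measure zero, and so is its trace on $\mathbb R^N$. Thus the next two theorems also hold for almost all real values of the coefficients.

We call a polynomial $P$ of degree $n$ {\em regular} if $P_n(\xi,1)$ has $n$ distinct roots.

\begin{Th}\label{te1}
For a very general $X\in\mathcal A_n$ the homomorphism $\rho_X$ is injective. In particular, the monodromy group at infinity is free of rank $n$. Moreover, this remains true if the first component of $X$ is an arbitrary fixed regular polynomial and only the second one is very general.
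\end{Th}

In fact, two parameters suffice.

\begin{Th}\label{te2}
Let $P$ be regular. Let $A,B$ be homogeneous polynomials of degrees $n$ and $n-2$ such that $P_n(\xi,1)A(\xi,1)B(\xi,1)$ has $3n-2$ distinct roots. Let $c\in\Co$ have sufficiently large modulus; if $P$ is homogeneous, any $c\ne 0$ is allowed. Then for very general $(s,t)\in\Co^2$ the field
\begin{equation}\label{family}
X_{s,t}:=P\frac{\partial}{\partial x}+\bigl(sA+t(y-c)^2B\bigr)\frac{\partial}{\partial y}
\end{equation}
belongs to $\mathcal A_n$ and $\rho_{X_{s,t}}$ is injective.
\end{Th}

For example, for very general $(s,t)$ the monodromy group at infinity of the system
\[
\dot x=x^2-y^2,\qquad \dot y=s(x^2+y^2)+t(y-1)^2
\]
is free of rank two. In the degrees covered by \cite{IP}, the first assertion of Theorem \ref{te1} is due to Ilyashenko and Pyartli. We have not found its last assertion, or Theorem \ref{te2}, in the literature for any $n$.

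\subsection{Non-persistence of Identity Cycles}
Let $\mathcal W_n$ be the space of $1$-forms on $\Co^3$ which vanish on the Euler field and whose coefficients are homogeneous polynomials in $x,y,w$ of degree $n+1$. These forms define the foliations of degree $n$ of $\mathbb{CP}^2$. Homogenizing $P\,dy-Q\,dx$, we regard $\mathcal V_n$ as a subspace of $\mathcal W_n$.

Let $\mathcal V$ be either $\mathcal V_n$ or $\mathcal W_n$, and let $\gamma$ be a loop on a leaf of $\Omega_0\in\mathcal V$. (Leaves contain no zeros of $\Omega_0$.) Take a small transversal disc through $\gamma(0)$ with coordinate $u$. For $\Omega$ near $\Omega_0$, following the leaves of $\Omega$ along $\gamma$ defines a {\em return map} $\Pi_\gamma(u;\Omega)$, holomorphic in $(u,\Omega)$. We call $\gamma$ {\em persistent in $\mathcal V$} if $\Pi_\gamma(u;\Omega)\equiv u$ for all $\Omega\in\mathcal V$ near $\Omega_0$. This property does not depend on the transversal.

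If $\Omega_0=df$ and $\omega$ is a polynomial $1$-form of degree at most $n$, then
\begin{equation}\label{melnikov}
\Pi_\gamma(u;df+\varepsilon\omega)=u+\sum_{j=1}^\infty M_{\gamma,j}(u;\omega)\,\varepsilon^j.
\end{equation}
The {\em Melnikov function} $M_{\gamma,j}$ is a homogeneous polynomial of degree $j$ in the coefficients of $\omega$.

\begin{Th}\label{te3}
Let $f$ be any polynomial of degree at most $n+1$ and let $\kappa$ be a non-critical value of $f$. Then no non-contractible loop on $\{f=\kappa\}$ is persistent in $\mathcal V_n$.

Moreover, every $\omega$ of degree at most $n$ outside a countable union of proper algebraic cones has the following property. For each non-contractible loop $\gamma$ on $\{f=\kappa\}$, the map $\Pi_\gamma(\cdot\,;df+\varepsilon\omega)$ differs from the identity for all sufficiently small $\varepsilon\ne 0$.
\end{Th}

For $n\ge 3$ non-persistence is the theorem of \cite{IP} quoted above; the new case is $n=2$. The next result does not assume the existence of a first integral.

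\begin{Th}\label{te4}
Let $C\subset\mathbb{CP}^2$ be a smooth algebraic curve invariant for $\Omega_0\in\mathcal W_n$, and suppose that $\Omega_0$ does not vanish identically on $C$. Then no non-contractible loop on the leaf $C\setminus\{\Omega_0=0\}$ is persistent in $\mathcal W_n$.
\end{Th}

This applies, in particular, to all non-contractible loops on a general leaf of a Lefschetz pencil of curves of degree at least two. Deformations of such pencils were studied by means of Abelian integrals in \cite{M}. These integrals depend only on the homology class of the loop.

\begin{R}
{\rm We do not prove Anosov's conjecture. Theorems \ref{te3} and \ref{te4}, together with Lemma \ref{le3} below, exclude exactly those persistent cycles which can be continued to one of the algebraic leaves considered here.}
\end{R}

\begin{P1}
Does Theorem \ref{te4} hold for singular invariant curves?
\end{P1}

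\subsection{Compact Leaves with Faithful Holonomy}
Answering a question of Ghys, Cantat, Cerveau, Guirardel and Souto \cite{CCGS} embedded surface groups in $\Diff$. An embedding by formal series was found independently in \cite{B2}. These constructions do not produce algebraic foliations. The problem of describing the holonomy representations of compact leaves on projective manifolds is studied in \cite{CLPT}. We show that faithful ones occur on every curve of genus at least two.

Let $S$ be a compact Riemann surface of genus $\ge 2$. Its canonical linear system has no base points. So by the Bertini theorem there are holomorphic $1$-forms $\omega_1,\omega_2$ on $S$ whose product has only simple zeros. The equation
\begin{equation}\label{quartic}
dv=v^2\bigl(s\,\omega_1-t(v-1)^2\omega_2\bigr)
\end{equation}
defines an algebraic foliation of $S\times\mathbb{CP}^1$. The curve $S\times\{0\}$ is a compact leaf which contains no singular points.

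\begin{Th}\label{te5}
For $(s,t)\in\Co^2$ outside a countable union of algebraic curves, the holonomy representation $\pi_1(S)\rightarrow\Diff$ of the leaf $S\times\{0\}$ of \eqref{quartic} is injective. Its image consists of germs tangent to the identity.
\end{Th}

Our proof uses the double zero of the coefficient of $\omega_2$ at $v=1$, so it does not apply to Abel equations.

\begin{P2}
Does every compact Riemann surface of genus $\ge 2$ carry holomorphic forms $\omega_1,\omega_2$ such that the leaf $v=0$ of $dv=\omega_1v^2+\omega_2v^3$ has faithful holonomy?
\end{P2}

\sect{Proofs}
Loops are taken piecewise smooth. We repeatedly use the following standard fact about a differential equation along a loop which depends holomorphically on parameters. Suppose that, for one value of the parameters, all solutions starting in a closed disc exist along the whole loop. Then the same holds for nearby values, and the return map is holomorphic in the initial value and the parameters.

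\begin{proof}[Proof of Theorems \ref{te1} and \ref{te2}]
There are four steps. The first two will also be used for Theorem \ref{te5}.\medskip

{\bf I.} Let $S$ be a compact Riemann surface with finitely many punctures, possibly none. A pair of holomorphic $1$-forms $\omega_1,\omega_2$ on $S$ is {\em admissible} if the quadratic differential $q:=\omega_1\omega_2$ has only simple zeros in $S$ and has a pole of order two at each puncture. For a loop $\gamma$ in $S$, let $N_\gamma(\tau)\in SL_2(\Co)$ be the monodromy along $\gamma$ of the system
\begin{equation}\label{linear}
dY=\tau\begin{pmatrix}0&\omega_1\\ \omega_2&0\end{pmatrix}Y,\qquad \tau\in\Co.
\end{equation}
It is an entire function of $\tau$, and $N_\gamma(0)=I$.

\begin{Lm}\label{le1}
If the pair $\omega_1,\omega_2$ is admissible and $\gamma$ is not contractible, then $N_\gamma\not\equiv I$.
\end{Lm}

The proof combines two known techniques: making a loop transverse to a measured foliation (cf.\ \cite{FLP}), and the WKB estimate along such a loop (cf.\ \cite{KNPS}).

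\begin{proof}
Since $N_\gamma$ is conjugated when $\gamma$ is changed by a free homotopy, we may choose any loop in the free homotopy class.

The metric $|q|$ is flat away from the zeros of $q$ and has a cone point of angle $3\pi$ at each zero. A neighbourhood of each puncture is a half-infinite cylinder, see \cite{S}. Collapsing these cylinders onto their boundary circles does not increase lengths. So by the Arzel\`a--Ascoli theorem the class of $\gamma$ contains a shortest loop. This loop is either a closed straight line missing the zeros, or a finite chain of straight segments joining zeros. In the second case consecutive segments make an angle $\ge\pi$ on both sides.

Given $\theta\in\mathbb R$, call a tangent vector {\em vertical} if $\re(e^{i\theta}\sqrt q)$ vanishes on it. Choose $\theta$ so that no straight piece of the shortest loop is vertical.

Consider a passage of this loop through a zero of $q$. Three vertical rays cut a small disc around the zero into three open sectors of angle $\pi$. By the angle condition, the incoming and outgoing segments lie in different sectors. Any two sectors have a common boundary ray. On the union of our two sectors and their common ray there is a branch $\zeta$ of $\int e^{i\theta}\sqrt q$, vanishing at the zero, which maps the incoming sector onto a left half-disc and the outgoing sector onto a right half-disc. Replace the passage by two straight segments, one in each sector, meeting at a point of the common ray. Then $\re\zeta$ increases strictly along the new passage and along the adjacent pieces of the old segments. The free homotopy class does not change, because the disc lies in $S$.

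Having done this at every passage, we obtain a closed polygon $\beta:[0,1]\rightarrow S$ which misses the zeros of $q$. Parametrize it with constant speed. On each side of $\beta$ choose the branch $\phi$ of $e^{i\theta}\sqrt q$ for which $\re\phi(\beta')>0$. By construction these choices agree at the vertices. So $\phi$ is single-valued and continuous along the closed curve $\beta$, and $\re\phi(\beta')\ge c_0$ for some $c_0>0$.

The function $m:=e^{-i\theta}\phi/\omega_2$ on $\beta$ is continuous, piecewise smooth and nowhere zero. It satisfies $m^2\omega_2=\omega_1$. Hence $(\pm m,1)^T$ are eigenvectors of the matrix in \eqref{linear}, with eigenvalues $\pm e^{-i\theta}\phi$. Put
\[
\tau=\lambda e^{i\theta},\quad\lambda>0,\qquad Y=Z_1(m,1)^T+Z_2(-m,1)^T.
\]
Along $\beta$ the system becomes
\[
Z'=\lambda\,\phi(\beta')\begin{pmatrix}1&0\\0&-1\end{pmatrix}Z+EZ,
\]
where $E$ is a bounded matrix function which does not depend on $\lambda$. Therefore
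\[
\bigl(|Z_1|^2-|Z_2|^2\bigr)'\ge 2\bigl(\lambda c_0-\sup\|E\|\bigr)\bigl(|Z_1|^2+|Z_2|^2\bigr).
\]
For large $\lambda$ it follows that $Z(1)\ne Z(0)$ for every nonzero solution. Since $m$ takes the same value at both ends of $\beta$, we get $N_\beta(\lambda e^{i\theta})\ne I$.
\end{proof}

{\bf II.} Now we pass from a nonlinear equation to \eqref{linear}. Let $v_0\in\Co$. Let $g$ be holomorphic near $\gamma\times\{(v_0,0,0)\}\subset S\times\Co^3$, with $g(\xi,v_0,0,0)\equiv 1$. Consider the equation
\begin{equation}\label{general}
dv=g\bigl(\xi,v,s,t(v-v_0)^2\bigr)\cdot\bigl(s\,\omega_1-t(v-v_0)^2\omega_2\bigr),\qquad \xi\in S.
\end{equation}
Its right-hand side vanishes for $s=t=0$. So its return map $\Pi(v;s,t)$ along $\gamma$ is holomorphic near $(v_0,0,0)$.

\begin{Lm}\label{le2}
If the pair $\omega_1,\omega_2$ is admissible and $\gamma$ is not contractible, then $\Pi(v;s,t)\not\equiv v$ near $(v_0,0,0)$.
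\end{Lm}

\begin{proof}
Suppose that $\Pi\equiv v$. For $\delta\ne 0$ substitute
\[
v=v_0+\delta u,\qquad s=\delta\tau,\qquad t=\tau/\delta.
\]
Equation \eqref{general} takes the form
\begin{equation}\label{rescaled}
du=\tau\,g\bigl(\xi,v_0+\delta u,\delta\tau,\delta\tau u^2\bigr)\cdot(\omega_1-u^2\omega_2).
\end{equation}
The right-hand side is holomorphic in $(u,\delta,\tau)$ near the origin, including the points with $\delta=0$, and it vanishes for $\tau=0$. Hence the return map $\Phi(u;\delta,\tau)$ of \eqref{rescaled} is holomorphic in a polydisc centered at the origin. If $\delta\neq 0$ and $u$, $\delta$, $\tau/\delta$ are small, then
\[
\Phi(u;\delta,\tau)=\frac{\Pi(v_0+\delta u;\delta\tau,\tau/\delta)-v_0}{\delta}=u.
\]
Such points form a nonempty open set, so $\Phi\equiv u$ in the whole polydisc.

For $\delta=0$, equation \eqref{rescaled} is the Riccati equation $du=\tau(\omega_1-u^2\omega_2)$. This is the equation satisfied by $u=Y_1/Y_2$ for solutions $Y$ of \eqref{linear}. Thus $\Phi(\cdot\,;0,\tau)$ is the M\"obius map defined by $N_\gamma(\tau)$, and so $N_\gamma(\tau)=\pm I$ for small $\tau$. Since $N_\gamma$ is entire and $N_\gamma(0)=I$, we get $N_\gamma\equiv I$. This contradicts Lemma \ref{le1}.
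\end{proof}

{\bf III.} In the coordinates $\xi=x/y$, $z=1/y$ the line at infinity is $z=0$, and the foliation of \eqref{eq1} is given by
\begin{equation}\label{chart}
\frac{dz}{d\xi}=\frac{-z\,\widetilde Q(\xi,z)}{\widetilde P(\xi,z)-\xi\,\widetilde Q(\xi,z)},
\qquad
\widetilde P:=z^nP\Bigl(\frac\xi z,\frac 1z\Bigr),\quad \widetilde Q:=z^nQ\Bigl(\frac\xi z,\frac 1z\Bigr).
\end{equation}
On $z=0$ the denominator equals $-D_X(\xi,1)$.

Let $P,A,B$ be as in Theorem \ref{te2}; such $A,B$ exist for every regular $P$. Put
\[
p(\xi):=P_n(\xi,1),\qquad a(\xi):=A(\xi,1),\qquad b(\xi):=B(\xi,1).
\]
The field $X_0:=X_{0,0}$ has $D_{X_0}=-yP_n$. So $X_0\in\mathcal A_n$ and $L_{X_0}=\Co\setminus p^{-1}(0)$.

Surround the roots of $p$ by disjoint closed discs which contain no roots of $ab$. Let $U$ be the complement of these discs in $\Co$. The polynomial $\widetilde P(\cdot,z)$ has degree $n$ for every $z$, and it equals $p$ for $z=0$. By the Rouch\'e theorem there is $r>0$ such that for $|z|<r$ it has one simple root inside each disc, and hence no other roots. If $P$ is homogeneous we take $r=\infty$. Let $|c|>1/r$, and set
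\[
z_0:=1/c,\qquad p_0:=\widetilde P(\cdot,z_0),\qquad S:=\Co\setminus p_0^{-1}(0).
\]
The inclusions $U\subset L_{X_0}$ and $U\subset S$ are homotopy equivalences. We claim the following.\smallskip

$(*)$ {\em For each non-contractible loop $\gamma$ in $U$ there are arbitrarily small $(s,t)$ such that $\rho_{X_{s,t}}(\gamma)\ne{\rm id}$.}\smallskip

\noindent Indeed, for the field $X_{s,t}$ we have
\[
\widetilde Q=s\,a(\xi)+c^2t(z-z_0)^2\,b(\xi).
\]
Fix $r'$ with $|z_0|<r'<r$. For $s=t=0$ the denominator in \eqref{chart} has no zeros on $\gamma\times\{|z|\le r'\}$, and the numerator vanishes. So the return map $\Pi(z;s,t)$ along $\gamma$ is holomorphic for $|z|<r'$ and small $(s,t)$. Its germ at $z=0$ is $\rho_{X_{s,t}}(\gamma)$. If $(*)$ fails, then $\Pi\equiv z$ on this connected domain, and in particular near $(z_0,0,0)$.

On the other hand, \eqref{chart} has the form \eqref{general} with $v=z$, $v_0=z_0$ and
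\[
\omega_1=-\frac{a\,d\xi}{c\,p_0},\qquad \omega_2=\frac{c\,b\,d\xi}{p_0},\qquad
g(\xi,z,s,e)=\frac{c\,z\,p_0(\xi)}{\widetilde P(\xi,z)-\xi\bigl(s\,a(\xi)+c^2e\,b(\xi)\bigr)}.
\]
The differential $\omega_1\omega_2=-ab\,d\xi^2/p_0^2$ has simple zeros, and it has double poles at the roots of $p_0$. It also has a double pole at $\infty$, because $\deg ab=2n-2$. So the pair is admissible, and Lemma \ref{le2} gives a contradiction. This proves $(*)$.\medskip

{\bf IV.} It remains to run the countability argument of \cite{B1}, with holomorphic functions in place of polynomials. Let $T$ be one of the following three sets:
\begin{itemize}
\item the whole of $\mathcal A_n$;
\item the fields in $\mathcal A_n$ with first component $P$;
\item the fields \eqref{family} which belong to $\mathcal A_n$.
\end{itemize}
Each is the complement of a proper algebraic subset of an affine space, hence a connected manifold. Each contains $X_{s,t}$ for all small $(s,t)$.

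The punctured spheres $L_X$ form a locally trivial bundle over $T$. Therefore the pairs $(X,[\gamma])$, where $X\in T$ and $[\gamma]$ is a nontrivial free homotopy class of loops in $L_X$, form a covering space $\widehat T\rightarrow T$ with countable fibres. Let $\Sigma\subset\widehat T$ be the set of pairs with $\rho_X(\gamma)={\rm id}$.

Near any point of $\widehat T$ the class $[\gamma]$ is represented by a fixed loop avoiding $\xi=\infty$. By \eqref{chart}, the Taylor coefficients of $\rho_X(\gamma)$ are then holomorphic functions of $X$. Thus $\Sigma$ is a closed analytic subset of $\widehat T$.

Every connected component of $\widehat T$ contains a point over $X_0$. By $(*)$, no component is contained in $\Sigma$. So $\Sigma$ has positive codimension everywhere, and its image in $T$ is thin. Outside this image $\rho_X$ is injective. The three choices of $T$ give both assertions of Theorem \ref{te1} and Theorem \ref{te2}.
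\end{proof}

\begin{proof}[Proof of Theorems \ref{te3} and \ref{te4}]
In both cases we move the loop to a leaf of a homogeneous vector field, where Theorem \ref{te1} applies. For Hamiltonian cycles we claim no novelty for this reduction; questions (A) and (B) are already treated together in \cite{IP}.\medskip

{\bf I.} We begin with two lemmas.

\begin{Lm}\label{le3}
Let $(\Omega_\sigma,\gamma_\sigma)$, $\sigma\in[0,1]$, be a continuous family, where $\Omega_\sigma\in\mathcal V$ and $\gamma_\sigma$ is a loop on a leaf of $\Omega_\sigma$. Then $\gamma_0$ is persistent in $\mathcal V$ if and only if $\gamma_1$ is.
\end{Lm}

\begin{proof}
Fix $\sigma_0$. The function $\Pi_{\gamma_{\sigma_0}}(u;\Omega)-u$ is holomorphic in a connected neighbourhood $\mathcal N$ of $(u_0,\Omega_{\sigma_0})$, where $u_0$ is the base point of $\gamma_{\sigma_0}$. For $\sigma$ near $\sigma_0$, slide the base point of $\gamma_\sigma$ along its leaf to a point $u_\sigma$ of the transversal. The return map along $\gamma_\sigma$ is then the germ of $\Pi_{\gamma_{\sigma_0}}$ at $(u_\sigma,\Omega_\sigma)\in\mathcal N$. Hence $\gamma_\sigma$ is persistent if and only if the above function vanishes identically on $\mathcal N$. So persistence is locally constant in $\sigma$.
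\end{proof}

\begin{Lm}\label{le4}
Let $H,K\in\Co[x,y]$ be homogeneous. Suppose that $HK$ is a product of $n+1$ distinct linear factors and that $y$ divides $H$. Then no non-contractible loop on the leaf $\{H=1,\ K\ne 0\}$ of $K\,dH$ is persistent in $\mathcal V_n$, and hence none is persistent in $\mathcal W_n$.
\end{Lm}

\begin{proof}
The foliation is defined by the field $X_1:=K(H_y\partial_x-H_x\partial_y)$, which is homogeneous of degree $n$. Since $D_{X_1}=-(\deg H)HK$, it belongs to $\mathcal A_n$. The map $\xi=x/y$ is a finite covering of $L_{X_1}$ by the leaf. So a non-contractible loop $\gamma$ on the leaf projects to a non-contractible loop $\bar\gamma$ in $L_{X_1}$.

Let $z_1$ be the $z$-coordinate of $\gamma(0)$. For $X_1$, equation \eqref{chart} is linear in $z$, so all its solutions exist along $\bar\gamma$. Hence the return map $\Pi(z;X)$ of \eqref{chart} along $\bar\gamma$ is holomorphic for $|z|<|z_1|+1$ and $X$ near $X_1$. Its germ at $z=z_1$ is the return map along $\gamma$, and its germ at $z=0$ is $\rho_X(\bar\gamma)$. If $\gamma$ were persistent, we would have $\rho_X(\bar\gamma)={\rm id}$ for all $X$ near $X_1$. This contradicts Theorem \ref{te1}.
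\end{proof}

{\bf II.} We prove Theorem \ref{te3}. Put $F:=f-\kappa$, and let $\gamma$ be a non-contractible loop on the smooth curve $\Gamma:=\{F=0\}$.

Let $\mathcal U$ be the set of polynomials of degree $n+1$ which define a smooth projective curve transverse to the line at infinity. It is Zariski open, hence dense and connected, in the space of polynomials of degree at most $n+1$.

Choose an open ball $\mathbb B\subset\Co^2$ centered at $0$ which contains $\gamma$ and whose boundary is transverse to $\Gamma$. Take $F'\in\mathcal U$ close to $F$, and let $\Gamma':=\{F'=0\}$. Along the segment from $F$ to $F'$, the parts of the zero sets lying in $\mathbb B$ move by an isotopy. This isotopy carries $\gamma$ to a loop $\gamma'$ which is non-contractible in $\Gamma'\cap\mathbb B$.

We check that $\gamma'$ is non-contractible in $\Gamma'$ as well. The universal covering of $\Gamma'$ is a disc or a plane, and $|x|^2+|y|^2$ lifts to a subharmonic function on it. By the maximum principle, the components of the preimage of $\mathbb B$ are simply connected. If $\gamma'$ were contractible in $\Gamma'$, it would lift to a closed loop in one of these components. It would then be contractible in $\Gamma'\cap\mathbb B$, which it is not.

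By the Ehresmann theorem, applied to the projective curves with their points at infinity marked, the affine curves form a locally trivial bundle over $\mathcal U$. Join $F'$ in $\mathcal U$ to $H-1$, where $H$ is a product of $n+1$ distinct linear forms, one of which is $y$. Transport $\gamma'$ along this path. We arrive at a non-contractible loop on $\{H=1\}$. By Lemma \ref{le4} with $K=1$, this loop is not persistent in $\mathcal V_n$. The differentials of all polynomials on our path belong to $\mathcal V_n$. So by Lemma \ref{le3}, $\gamma$ is not persistent in $\mathcal V_n$.

For the second assertion, consider the set of $\omega$ such that $M_{\gamma,j}(u;\omega)=0$ for all $j$ and $u$. It is an algebraic cone which depends only on the free homotopy class of $\gamma$. We have just shown that this cone is proper, and there are countably many classes. For $\omega$ outside all these cones, the first nonzero term of the series in \eqref{melnikov} shows that $\Pi_\gamma(\cdot\,;df+\varepsilon\omega)\ne{\rm id}$ for small $\varepsilon\ne 0$.\medskip

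{\bf III.} We prove Theorem \ref{te4}. Let $C=\{F=0\}$, where $F$ is an irreducible homogeneous polynomial of degree $k$, and put $l:=n+2-k$. We first recall a standard representation of $\Omega_0$ (cf.\ \cite{CL}).

Since $C$ is smooth and invariant, on the cone over $C$ we have $\Omega_0=G_1\,dF$, where $G_1$ is a nonzero section of $\mathcal O_C(l)$. Hence $l\ge 0$. Since $H^1(\mathbb{CP}^2,\mathcal O(l-k))=0$, the section $G_1$ extends to a homogeneous polynomial of degree $l$. Thus $\Omega_0=G_1\,dF+F\mu$, where the coefficients of $\mu$ are homogeneous polynomials of degree $l-1$. Evaluating on the Euler field $\mathcal E$ gives $\mu(\mathcal E)=-kG_1\ne 0$, so $l\ge 1$. With $G:=G_1/l$ and $\eta:=\mu+k\,dG$ we obtain
\begin{equation}\label{triple}
\Omega_0=l\,G\,dF-k\,F\,dG+F\eta,\qquad \eta(\mathcal E)=0.
\end{equation}
Conversely, each triple $(F,G,\eta)$ of these degrees with $\eta(\mathcal E)=0$ defines an element of $\mathcal W_n$ by \eqref{triple}. If the curve $\{F=0\}$ is smooth, it is invariant, and the zeros of the form on it are the zeros of $G$.

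Let $\mathcal U'$ be the set of triples for which the curve $\{F=0\}$ is smooth and $G$ has $kl$ simple zeros on it. This set is Zariski open in a vector space, hence connected. The leaves $\{F=0,\ G\ne 0\}$ form a locally trivial bundle over it.

Let $\gamma$ be a non-contractible loop in $C\setminus\{G=0\}$. Surround the zeros of $G$ on $C$ by small disjoint discs which miss $\gamma$. By the Bertini theorem there is $G'$ close to $G$ with $(F,G',\eta)\in\mathcal U'$. The loop $\gamma$ stays on a leaf along the segment from $G$ to $G'$. Each disc contains a zero of $G'$, and $\gamma$ is non-contractible in the complement of one such zero per disc. So $\gamma$ is non-contractible in $C\setminus\{G'=0\}$.

Now take $H,K$ as in Lemma \ref{le4}, of degrees $k$ and $l-1$, and consider the triple
\[
F_1:=H-w^k,\qquad G_2:=wK,\qquad \eta_1:=k\bigl(w\,dK-(l-1)K\,dw\bigr).
\]
The curve $\{F_1=0\}$ is smooth. It meets each of the $l$ lines of $\{G_2=0\}$ in $k$ points, and all these points are distinct. So the triple lies in $\mathcal U'$. The corresponding form \eqref{triple} is $lK(w\,dF_1-kF_1\,dw)$, which equals $lK\,dH$ in the chart $w=1$. Transport $\gamma$ along a path in $\mathcal U'$ from $(F,G',\eta)$ to this triple. We arrive at a non-contractible loop on $\{H=1,\ K\ne 0\}$. By Lemmas \ref{le4} and \ref{le3}, $\gamma$ is not persistent in $\mathcal W_n$.
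\end{proof}

\begin{proof}[Proof of Theorem \ref{te5}]
The right-hand side of \eqref{quartic} is divisible by $v^2$. So the holonomy along a loop $\gamma$ has the form
\[
\Pi_\gamma(v;s,t)=v+\sum_{j=1}^\infty c_{\gamma,j}(s,t)\,v^{j+1}.
\]
Substituting a power series in the initial value into \eqref{quartic} gives a triangular system for its coefficients, which is solved by successive integrations. Hence each $c_{\gamma,j}$ is a polynomial in $(s,t)$.

Suppose that $\gamma$ is not contractible and that all $c_{\gamma,j}$ vanish identically. The map $\Pi_\gamma$ is holomorphic for $|v|<2$ and small $(s,t)$. So $\Pi_\gamma\equiv v$ there, and in particular near $(1,0,0)$. But \eqref{quartic} has the form \eqref{general} with $v_0=1$ and $g=v^2$, and the pair $\omega_1,\omega_2$ is admissible. This contradicts Lemma \ref{le2}.

Thus for each $\gamma\ne 1$ in $\pi_1(S)$ some polynomial $c_{\gamma,j(\gamma)}$ is nonzero. The holonomy is injective outside the union of the zero sets of these countably many polynomials.
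\end{proof}

\begin{R}
{\rm As in \cite{B1}, the good parameters can be specified arithmetically. The coefficients of all the polynomials $c_{\gamma,j}$ generate a countable field, and any pair $s,t$ algebraically independent over this field gives faithful holonomy.}
\end{R}

\end{document}
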